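\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\dB}{\dot B}
\newcommand{\dH}{\dot H}
\newcommand{\wt}{\widetilde}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bD}{\mathbf D}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

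\begin{document}

\title[2-D non-resistive MHD system in critical spaces]{Global solutions of 2-D non-resistive MHD system near a constant magnetic field in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global wellposedness of the 2-D viscous, non-resistive incompressible MHD system near a constant magnetic field when the velocity is small in $\dot B^{1/2}_{2,1}+\dot B^0_{2,1}$ and the magnetic perturbation is small in $\dot B^{1/2}_{2,1}\cap\dot B^1_{2,1}$. The regularity is critical, the energy may be infinite, and no admissibility condition is imposed. In particular, the constant field is stable in $H^{s-1}\times H^s$ for every $s>1$, and arbitrary data in these spaces give global solutions if the background field is strong enough. Both exponents are optimal: stability fails for $s=1$, and it fails if the low frequency index $1/2$ is replaced by any $\sigma\in(1/2,1]$. The proof takes the magnetic potential as a coordinate and rests on a bilinear estimate for Alfv\'en waves and overdamped modes.
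\end{abstract}
\maketitle

\noindent{\sl Keywords:} Non-resistive MHD system, critical Besov spaces, flux coordinates, Alfv\'en waves

\smallskip
\noindent{\sl AMS Subject Classification (2020):} 35Q35, 76W05, 35B35

\section{Introduction}

This paper is concerned with the two-dimensional magnetohydrodynamic system with viscosity $\nu>0$ and no resistivity:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_tu+u\cdot\na u-\nu\D u+\na p=B\cdot\na B,\qquad (t,x)\in\R^+\times\R^2,\\
&\p_tB+u\cdot\na B=B\cdot\na u,\\
&\dv u=\dv B=0,
\end{aligned}\right.
\end{equation}
near the steady state $(u,B)=(0,\beta e_1)$, $\beta>0$. Here $u=(u^1,u^2)$ is the velocity, $B$ the magnetic field and $p$ the total pressure. The rescaling
\begin{equation}\label{scale}
(u,B)\longmapsto\beta^{-1}(u,B)(\nu\beta^{-2}t,\nu\beta^{-1}x)
\end{equation}
reduces matters to $\nu=\beta=1$. Then $u$ and $b=B-e_1$ solve
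\begin{equation}\label{P}
\left\{\begin{aligned}
&\p_tu+u\cdot\na u-\D u+\na p=\p_1b+b\cdot\na b,\\
&\p_tb+u\cdot\na b=\p_1u+b\cdot\na u,\\
&\dv u=\dv b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}

Global regularity for general large data is an open problem. Without background field, \eqref{MHD} is locally wellposed in $H^{s-1}\times H^s$ for $s>1$ \cite{FMRR,Li} and in the critical space $\dB^0_{2,1}\times\dB^1_{2,1}$ \cite{CMRR,LTY}. It is illposed in $L^2\times H^1$ \cite{CNY}; see also \cite{Wang}.

Global small solutions of \eqref{P} were constructed by Lin, Xu and Zhang \cite{LXZ}. Their data lie in $H^s\cap\dH^{s_2}$ with $s>3$ and $-1<s_2<-\frac12$, and $b_0^1$ must be compactly supported in $x_1$ and admissible, that is, have zero integral along the field lines. Ren, Wu, Xiang and Zhang \cite{RWXZ} and Zhang \cite{Z1} replaced these conditions by other low frequency assumptions, stronger than finite energy. Hu and Lin \cite{HL} worked at critical regularity, under an assumption on an associated deformation gradient. Strong background fields were considered in \cite{Z2,JJ}. To our knowledge, the best result on $\R^2$ is that of Ding, Pan and Zhu \cite{DPZ}, who proved that smallness in $H^2\times H^2$ suffices.

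This leaves two questions. Can the global theory reach the regularity of the local one? And how much is really needed at low frequencies? We answer both in the following spaces, where $\D_j$ are the homogeneous dyadic blocks.

\begin{defi}
We set $\cX=\dB^{1/2}_{2,1}+\dB^0_{2,1}$ and $\cY=\dB^{1/2}_{2,1}\cap\dB^1_{2,1}$, with the norms
\[
\|f\|_\cX=\sum_{j\in\Z}\min(2^{j/2},1)\|\D_jf\|_{L^2},\qquad
\|f\|_\cY=\sum_{j\in\Z}\max(2^{j/2},2^j)\|\D_jf\|_{L^2}.
\]
\end{defi}

Note that $H^{s-1}\times H^s\subset\cX\times\cY$ for all $s>1$. Our main result is the following.

\begin{thm}\label{th1}
There are absolute constants $c_0,C>0$ with the following property. Let $u_0\in\cX$ and $b_0\in\cY$ be divergence free, with
\[
\e:=\|u_0\|_\cX+\|b_0\|_\cY\le c_0.
\]
Then \eqref{P} has a unique global solution such that
\begin{equation}\label{class}
u\in C([0,\infty);\cX),\quad b\in C([0,\infty);\cY),\quad \na u\in L^1_{\rm loc}([0,\infty);\dB^1_{2,1}).
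\end{equation}
\begin{enumerate}
\item[(i)] We have $\|(u,b)(t)\|_{L^\infty}\to0$ as $t\to\infty$, and
\begin{multline*}
\|u\|_{L^\infty(\R^+;\cX)}+\|b\|_{L^\infty(\R^+;\cY)}+\|\na u\|_{L^1(0,1;\cY)}\\
+\|\na u\|_{L^2(1,\infty;\cY)}+\|(u,b)\|_{L^4(1,\infty;L^\infty)}\le C\e.
\end{multline*}
\item[(ii)] If $\|(u_0,b_0)\|_\cY\le c_0$, then $\sup_t\|(u,b)(t)\|_\cY\le C\|(u_0,b_0)\|_\cY$.
\item[(iii)] For each $s>1$ there are $c_s,C_s>0$ such that, if $\e\le c_s$ and $(u_0,b_0)\in H^{s-1}\times H^s$, then
\[
\sup_{t\ge0}\bigl(\|u(t)\|_{H^{s-1}}+\|b(t)\|_{H^s}\bigr)\le C_s\bigl(\|u_0\|_{H^{s-1}}+\|b_0\|_{H^s}\bigr).
\]
\end{enumerate}
\end{thm}

Since the energy need not be small, scaling gives a result for large data.

\begin{cor}\label{cor}
There is an absolute constant $c>0$ such that \eqref{MHD}, with divergence free data $u_0=u_0'+u_0''$ and $B_0=\beta e_1+b_0$, has a unique global solution in the class \eqref{class} whenever
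\begin{equation}\label{cond}
\frac{\|u_0''\|_{\dB^0_{2,1}}}{\nu}+\frac{\|(u_0',b_0)\|_{\dB^{1/2}_{2,1}}}{\sqrt{\nu\beta}}+\frac{\|b_0\|_{\dB^1_{2,1}}}{\beta}\le c .
\end{equation}
For every $\nu>0$ and every $(u_0,b_0)\in\cX\times\cY$, this condition holds for all large $\beta$.
\end{cor}

Thus for $s>1$ and $\nu\le1\le\beta$, perturbations of size $c_s\sqrt{\nu\beta}$ in $H^s$ are allowed. The next theorem shows that the index $1$ at high frequencies and the index $\frac12$ at low frequencies cannot be improved. We write $T^*$ for the lifespan of the smooth solution of \eqref{P} with data in $H^\infty=\bigcap_mH^m$.

\begin{thm}\label{th2}
Let $\delta>0$.
\begin{enumerate}
\item[(i)] There are divergence free $u_0,b_0\in H^\infty$ with $\|u_0\|_{L^2}+\|b_0\|_{H^1}\le\delta$ such that either $T^*<\infty$ or $\sup_t\|b(t)\|_{\dH^1}\ge1/\delta$.
\item[(ii)] Let $\frac12<\sigma\le1$. There are divergence free $u_0,b_0\in H^\infty$ with $\|(u_0,b_0)\|_{\dB^\sigma_{2,1}\cap\dB^1_{2,1}}\le\delta$ such that either $T^*<\infty$ or $\sup_t\|(u,b)(t)\|_{\dH^\sigma}\ge1/\delta$.
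\end{enumerate}
\end{thm}

\begin{rmk}
The data of \cite{LXZ,RWXZ,Z1,DPZ} are small in $\cY$, so Theorem \ref{th1} applies to them. Proposition \ref{p61} also gives the uniform bound in $H^s\times H^s$ for each $s>1$; the case $s=2$ is in \cite{DPZ}. Unlike \cite{LXZ}, we neither claim nor use that $\na u\in L^1(\R^+;L^\infty)$.
\end{rmk}

\begin{rmk}
Theorem \ref{th2} disproves stability, not global existence. The large data problem for fixed $\beta$ remains open. We also do not decide whether $\dB^{1/2}_{2,1}$ can be replaced by $\dH^{1/2}$.
\end{rmk}

\begin{rmk}
Several of our tools have a history. The change of variables in Section \ref{s2} is of von Mises type. The frequency dependent energy of Lemma \ref{lin} follows \cite{Da,LXZ}. The separation of Alfv\'en waves was exploited in \cite{BSS}, and for \eqref{P} in \cite{DPZ}. Lemma \ref{int} is a known div-curl lemma, proved with Glimm's interaction potential \cite{Gl}. It was applied to the fully dissipative MHD system by Jiang, Ren and Zhou \cite{JRZ}, and to the horizontally dissipative one in \cite{WYZZ}. Here it is applied to dyadic blocks, and also to the overdamped part of the field. The proof of Theorem \ref{th2} (i) uses the large deformation strategy of Bourgain and Li \cite{BL}. The mechanism behind (ii) is the phase mixing of Alfv\'en waves \cite{HP}.
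\end{rmk}

\noindent{\bf Notations.} Superscripts denote components, and $\na^\perp=(\p_2,-\p_1)$. The Leray projector is $\PP$, and $\QQ=I-\PP$. The pressure is always given by $\na p=\QQ(b\cdot\na b-u\cdot\na u)$. For indices $j,k,l$ we write $f_j=\D_jf$ and $f_{<j}=\sum_{k<j}f_k$; the symbols $u_0,b_0$ always denote the data. The spectrum of $f_j$ lies in $\frac342^j\le|\xi|\le\frac832^j$. We denote by $\|f\|$ and $(f\,|\,g)$ the norm and inner product of $L^2(\R^2)$, and by $\|f\|_{(q)}$ the norm of $L^q(0,T;L^2)$. We abbreviate $\dB^s=\dB^s_{2,1}$. The Chemin--Lerner norms $\wt L^q_T(\dB^s)$, $\wt L^q_T(\cX)$, $\wt L^q_T(\cY)$ are obtained by replacing $\|f_j\|$ with $\|f_j\|_{(q)}$. A smooth solution is one in $C([0,T];H^\infty)$. Implicit constants never depend on $T$. They depend on $s$ only in the estimates of order $s$.

\section{Formulation of the system \eqref{P} in flux coordinates}\label{s2}

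Let $(u,b)$ be a smooth solution of \eqref{P} on $[0,T]$ with $|b|\le\frac12$. Choose $\phi_0$ with $\na^\perp\phi_0=e_1+b_0$, and let $\phi$ be transported by $u$. Then $B=\na^\perp\phi$ at all times. Since $\p_2\phi=B^1\in[\frac12,\frac32]$, the map
\[
y=\Phi_t(x):=(x_1,\phi(t,x))
\]
is a diffeomorphism of $\R^2$. Let $\Theta_t$ be its inverse, and set
\[
h=\frac{b}{B^1}\circ\Theta,\qquad v=1-h^1=\frac1{B^1}\circ\Theta .
\]
Then
\begin{equation}\label{jac}
\na\Phi=\begin{pmatrix}1&0\\-b^2&1+b^1\end{pmatrix},\qquad
\na\Theta=\begin{pmatrix}1&0\\h^2&1-h^1\end{pmatrix},
\end{equation}
so both maps are $2$-Lipschitz. Until the end of Section \ref{s5}, $u,b,p$ are regarded as functions of $(t,y)$, and derivatives are taken in these variables. These functions, $h$, and their time derivatives belong to $C([0,T];H^\infty)$.

\begin{lem}
Let $M=I-e_1h^T$ and $A=v^{-1}M^TM$. Then
\begin{gather}
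\p_th+\p_1(u^1h)=\p_1u,\qquad \dv h=0,\qquad \dv(u-u^1h)=0,\label{ind}\\
v(\p_tu+u^1\p_1u)-\dv(A\na u)+\na p-e_1\,h\cdot\na p=\p_1(h/v).\label{mom}
\end{gather}
\end{lem}

\begin{proof}
By the chain rule, the material derivative becomes $D_t=\p_t+u^1\p_1$, and
\[
v\na_x=M\na=\na-e_1\,h\cdot\na,\qquad B\cdot\na_x=v^{-1}\p_1 .
\]
The identity $\dv h=0$ expresses $\p_1\p_2\Theta^2=\p_2\p_1\Theta^2$. Hence $\dv_xu=0$ becomes $\dv u=h\cdot\na u^1=\dv(u^1h)$. The induction equation reads $D_tb=v^{-1}\p_1u$. It gives $D_tv=-v\p_1u^1$, and therefore $D_th=\p_1u-h\p_1u^1$ for $h=vb$. Finally, the rows of $M$ are divergence free, so $v\D_xu=\dv(A\na u)$. Multiplying the momentum equation by $v$ gives \eqref{mom}.
\end{proof}

We shall often use the first component of \eqref{ind}, which is
\begin{equation}\label{cont}
\p_tv+\p_1(u^1v)=0.
\end{equation}
Define $\fd(\xi)=\min(|\xi|,|\xi_1|/|\xi|)$, and
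\begin{gather*}
n_j=\|(u_j,h_j)\|_{(\infty)}+2^j\|u_j\|_{(2)}+\|\fd(D)h_j\|_{(2)},\\
\cN=\sum_{j\in\Z}\max(2^{j/2},2^j)\,n_j,\qquad
\cN_s=\cN+\Bigl(\sum_{j\ge1}2^{2js}n_j^2\Bigr)^{1/2}.
\end{gather*}

\begin{thm}\label{T}
Let $\cN_0=\|(u,h)(0)\|_\cY$. If $\cN_0$ is smaller than an absolute constant, then $\cN\lesssim\cN_0$. If $s>1$ and $\cN_0$ is smaller than a constant depending on $s$, then $\cN_s\lesssim\cN_0+\|(u,h)(0)\|_{\dH^s}$.
\end{thm}

\noindent{\bf Scheme of the proofs.} The linearized system damps $\p_1h$, but not $h$ itself. In \eqref{ind} every spatial derivative in the evolution equation is $\p_1$. The only term at high frequencies that is not integrable in time is $\p_1u^1|h_j|^2$, and by \eqref{cont} it disappears when $|h_j|^2$ is weighted by $1/v$. This is done in Section \ref{s4}.

At low frequencies, cubic terms are controlled by product laws in $\dB^{1/2}$, but quadratic terms are not. In Section \ref{s5} we take the momentum $vu$ as unknown and split the solution into two Alfv\'en waves, a slow part and a remainder. The self-interactions of the waves cancel, and parts moving at different speeds obey a bilinear estimate. Section \ref{s6} returns to Eulerian coordinates, using Appendix \ref{app}. Theorem \ref{th2} is proved in Section \ref{s7}.

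\section{Preliminary}

\subsection{The linearized system}
The following properties of $\fd$ are immediate:
\begin{equation}\label{d}
\fd\le|\xi|,\qquad \fd\le|\xi_1|/|\xi|,\qquad \fd^2\le|\xi_1|\le\max(1,|\xi|)\,\fd .
\end{equation}

\begin{lem}\label{lin}
Let $\p_tw-\D w-\p_1h=F$ and $\p_th-\p_1w=\p_1G$ on $[0,T]$. Then for $j\le0$,
\[
\|(w_j,h_j)\|_{(\infty)}+2^j\|w_j\|_{(2)}+\|\fd(D)h_j\|_{(2)}\lesssim\|(w_j,h_j)(0)\|+2^{-j}\|F_j\|_{(2)}+\|G_j\|_{(2)}.
\]
\end{lem}

\begin{proof}
For $\xi_1\ne0$, let
\[
\mathcal H=|\hat w|^2+|\hat h|^2-\frac{\fd^2}{2\xi_1^2}\,{\rm Re}\bigl(\hat w\cdot\overline{i\xi_1\hat h}\bigr).
\]
By \eqref{d}, $\mathcal H\sim|\hat w|^2+|\hat h|^2$, and
\begin{multline*}
\p_t\mathcal H+2|\xi|^2|\hat w|^2+\tfrac12\fd^2|\hat h|^2\le2|\hat F||\hat w|+2|\xi_1||\hat G||\hat h|\\
+\tfrac12\bigl(|\xi||\hat w|+|\xi|^{-1}|\hat F|\bigr)\fd|\hat h|+\tfrac12\fd^2|\hat w|\bigl(|\hat w|+|\hat G|\bigr).
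\end{multline*}
For $|\xi|\le\frac83$ we have $|\xi_1|\lesssim\fd\le|\xi|\lesssim1$. Young's inequality then yields
\[
\p_t\mathcal H+c\bigl(|\xi|^2|\hat w|^2+\fd^2|\hat h|^2\bigr)\lesssim|\xi|^{-2}|\hat F|^2+|\hat G|^2 .
\]
Apply this to the $j$-th blocks and integrate in $t$ and $\xi$.
\end{proof}

\subsection{Littlewood--Paley theory}
We refer to \cite{BCD} for the standard facts used here. We have $\cY\subset L^4\cap L^\infty$ and $\cX\subset L^2+L^4$. If the spectrum of $f$ lies in $|\xi_1|\le\Lambda$, respectively in $|\xi_2|\le\Lambda$, then
\begin{equation}\label{bern}
\|f\|_{L^\infty_{y_1}L^2_{y_2}}\lesssim\Lambda^{1/2}\|f\|,\qquad\text{resp.}\qquad
\|f(y_1,\cdot)\|_{L^\infty}\lesssim\Lambda^{1/2}\|f(y_1,\cdot)\|_{L^2}.
\end{equation}
Set
\[
\bE=\wt L^\infty_T(\cY),\qquad\bD=\wt L^2_T(\cY),\qquad\bZ=\wt L^2_T(\cX),\qquad\bL^s=\wt L^2_T(\dB^s).
\]
Then $\bD\subset\bZ$ and $\bZ=\bL^{1/2}+\bL^0$. For $s_1,s_2\le1$ with $s_1+s_2>0$, the product maps $\wt L^\infty_T(\dB^{s_1})\times\wt L^q_T(\dB^{s_2})$ continuously into $\wt L^q_T(\dB^{s_1+s_2-1})$. Taking $s_1=1$ or $s_1=\frac12$, we obtain the continuous products
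\begin{equation}\label{prod}
\bE\cdot\bE\subset\bE,\quad\bE\cdot\bL^s\subset\bL^s\ \ (-1<s\le1),\quad\bE\cdot\bZ\subset\bL^0,\quad\bE\cdot\bL^0\subset\bL^{-1/2}.
\end{equation}

For $s>1$, let $[f]_{q,s}=(\sum_{j\ge1}2^{2js}\|f_j\|_{(q)}^2)^{1/2}$. We define the norms of $\bE_s$, $\bD_s$, $\bZ_s$ by adding $[f]_{\infty,s}$, $[f]_{2,s}$, $[f]_{2,s-1}$ to the norms of $\bE$, $\bD$, $\bZ$. Writing $fg=\sum_k(f_{<k+1}\,g_k+f_k\,g_{<k})$, we have
\begin{equation}\label{para}
\|\D_j(fg)\|\lesssim\sum_{k\ge j-3}\bigl(\|f\|_{L^\infty}\|g_k\|+\|f_k\|\,\|g_{<k}\|_{L^\infty}\bigr).
\end{equation}
Moreover $\|g_{<k}\|_{L^2_TL^\infty}$ is bounded by $C\|g\|_\bD$ and by $C\max(1,2^k)\|g\|_\bZ$. This gives the tame estimates
\begin{equation}\label{tame}
\|fg\|_{\mathbf V_s}\lesssim\|f\|_\bE\|g\|_{\mathbf V_s}+\|f\|_{\bE_s}\|g\|_{\mathbf V},\qquad\mathbf V\in\{\bE,\bD,\bZ\}.
\end{equation}

\begin{lem}\label{comm}
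The commutator $\cR_j=\D_j(u^1h)-u^1h_j$ satisfies
\[
\|\cR_j\|_{(2)}\lesssim2^{-j}\|\na u\|_\bD\sum_{|k-j|\le2}\|h_k\|_{(\infty)}+\|h\|_\bE\sum_{k\ge j-4}\|u_k\|_{(2)}.
\]
\end{lem}

\begin{proof}
Split $u^1$ into $u^1_{<j-4}$ and the rest. The commutator of $\D_j$ with the first part acts only on the $h_k$ with $|k-j|\le2$, and its norm on $L^2$ is at most $C2^{-j}\|\na u\|_{L^\infty}$. For the rest, use $\|\D_j(u_k^1h)-u_k^1h_j\|\lesssim\|u_k\|\,\|h\|_{L^\infty}$.
\end{proof}

\section{Estimate of the high frequencies}\label{s4}

In this section and the next we assume that $\cN$ is small; for the estimates of order $s$, small in terms of $s$. In particular $|u|,|h|\le\frac14$. By \eqref{d}, \eqref{prod} and the series $v^{-1}=\sum_m(h^1)^m$,
\begin{equation}\label{basic}
\|(u,h,v^{-1}-1,A-I)\|_\bE+\|\na u\|_\bD+\|\p_1h\|_\bZ\lesssim\cN .
\end{equation}
By \eqref{tame}, the same holds with $\bE_s,\bD_s,\bZ_s,\cN_s$. Lemma \ref{comm} gives
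\begin{equation}\label{R}
\sum_{j\ge1}2^{2j}\|\cR_j\|_{(2)}\lesssim\cN^2,\qquad
\Bigl(\sum_{j\ge1}2^{2j(s+1)}\|\cR_j\|_{(2)}^2\Bigr)^{1/2}\lesssim\cN\cN_s .
\end{equation}

\begin{lem}\label{source}
Let $F=\p_tu-\D u-\p_1h$ and $K=\p_1(u^1h)$. Then
\[
\|(F,K,\na p)\|_{\bL^0}\lesssim\cN^2,\qquad\|(F,K,\na p)\|_{\bZ_s}\lesssim\cN\cN_s .
\]
\end{lem}

\begin{proof}
The bound for $K$ follows from $\bE\cdot\bZ\subset\bL^0$. Hence $\|\p_th\|_\bZ\lesssim\cN$ by \eqref{ind}. Equation \eqref{mom} says that $F+\na p=F'$, where
\[
F'=h^1\p_tu-vu^1\p_1u+\dv\bigl((A-I)\na u\bigr)+e_1\,h\cdot\na p+\p_1(h^1h/v).
\]
By \eqref{ind}, $\QQ h=0$ and $\QQ u=\QQ(u^1h)$. Therefore
\[
\na p=\QQ F'-\QQ\p_t(u^1h)+\na(h\cdot\na u^1).
\]
The quantity $\mathcal P=\|(F,\na p)\|_{\bL^0}$ is finite, since $p\in C([0,T];H^\infty)$ and $F'$ is a sum of products of such functions. The definition of $F$ gives $\|\p_tu\|_\bZ\lesssim\cN+\mathcal P$. Each term in the last two displays is either of type $\bE\cdot\bZ$ or a derivative of a term of type $\bE\cdot\bL^1$. So \eqref{prod} gives $\mathcal P\lesssim\cN(\cN+\mathcal P)$, and thus $\mathcal P\lesssim\cN^2$.

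With \eqref{tame} in place of \eqref{prod}, the same formulas give $\|K\|_{\bZ_s}\lesssim\cN\cN_s$ and $\mathcal P_s\lesssim\cN(\cN_s+\mathcal P_s)$, where $\mathcal P_s=\|(F,\na p)\|_{\bZ_s}$.
\end{proof}

\begin{prop}\label{high}
For $j\ge1$,
\[
2^jn_j\lesssim2^j\|(u_j,h_j)(0)\|+\|F_j\|_{(2)}+\|K_j\|_{(2)}+2^{2j}\|\cR_j\|_{(2)}.
\]
\end{prop}

\begin{proof}
For $j\ge1$ we have $\|\fd(D)h_j\|\sim2^{-j}\|\p_1h_j\|$. Put $g_j=u_j-\cR_j$, so that $\p_th_j+\p_1(u^1h_j)=\p_1g_j$. By \eqref{cont} this is $vD_t(h_j/v)=\p_1g_j$. Multiplying by $2h_j/v$ and using \eqref{cont} again, we get
\begin{equation}\label{local}
\p_t\frac{|h_j|^2}{v}+\p_1\frac{u^1|h_j|^2-2h_j\cdot g_j}{v}=-2\,\p_1(h_j/v)\cdot g_j .
\end{equation}
Since $\bZ\subset L^2_T(L^2+L^4)$ and $\|h_j\|_{L^4\cap L^\infty}\lesssim2^j\|h_j\|$, we have
\begin{equation}\label{weight}
\bigl\|\p_1\bigl((v^{-1}-1)h_j\bigr)\bigr\|_{(2)}\lesssim\cN\,2^jn_j,\qquad\|\p_1(h_j/v)\|_{(2)}\lesssim2^jn_j .
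\end{equation}
Integrate \eqref{local} in $y$ and add the energy identity of $\p_tu_j-\D u_j=\p_1h_j+F_j$. This gives
\begin{multline*}
\frac12\frac d{dt}\Bigl(\|u_j\|^2+\int\frac{|h_j|^2}v\,dy\Bigr)+\|\na u_j\|^2\\
=(F_j\,|\,u_j)+\bigl(\p_1(h_j/v)\,\big|\,\cR_j\bigr)-\bigl(\p_1((v^{-1}-1)h_j)\,\big|\,u_j\bigr).
\end{multline*}
Hence $m_j=\|(u_j,h_j)\|_{(\infty)}+2^j\|u_j\|_{(2)}$ satisfies
\[
m_j^2\lesssim\|(u_j,h_j)(0)\|^2+\bigl(2^{-j}\|F_j\|_{(2)}+2^j\|\cR_j\|_{(2)}\bigr)n_j+\cN n_j^2 .
\]
On the other hand,
\[
\|\p_1h_j\|^2=\frac d{dt}(u_j\,|\,\p_1h_j)-(\D u_j+F_j\,|\,\p_1h_j)+(\p_1u_j\,|\,\p_1u_j-K_j).
\]
Integration in time gives $n_j\lesssim m_j+2^{-j}(\|F_j\|_{(2)}+\|K_j\|_{(2)})$. Combine the two bounds and absorb $\cN n_j^2$.
\end{proof}

\section{The proof of Theorem \ref{T}}\label{s5}

\subsection{The system at low frequencies}
Let
\[
w=\PP(vu),\qquad N=u\times h=u^1h^2-u^2h^1,\qquad G=-\PP(Ne_2).
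\]
The field $u-u^1h=vu-Ne_2$ is divergence free, so it equals $w+G$. By \eqref{cont}, the first term of \eqref{mom} is $\p_t(vu)+\p_1(vu^1u)$. We therefore obtain
\begin{equation}\label{low}
\p_tw-\D w-\p_1h=\PP\wt F,\qquad\p_th-\p_1w=\p_1G,\qquad u-w=u^1h+G,
\end{equation}
where
\begin{multline}\label{Ft}
\wt F=\p_1(h^1h-u^1u)+\D(h^1u)+\p_1\bigl((h^1)^2h/v+h^1u^1u\bigr)\\
+\dv\bigl((A-I)\na u\bigr)+e_1\dv(ph).
\end{multline}
For $j\le0$ put
\[
\mu_j=2^{-j}\|\wt F_j\|_{(2)}+\|N_j\|_{(2)}+2^{j/2}\|\D_j(u\otimes h)\|_{(2)}+\|\D_j(u\otimes h)\|_{(\infty)},
\]
and let $\cM=\sum_{j\le0}2^{j/2}\mu_j$. This sum is finite because $\wt F$ is in divergence form. By \eqref{low},
\begin{equation}\label{uw}
\|(u-w)_j\|_{(\infty)}+2^{j/2}\|(u-w)_j\|_{(2)}\lesssim\mu_j\qquad(j\le0).
\end{equation}
So Lemma \ref{lin} gives
\begin{equation}\label{lowest}
n_j\lesssim\|(u_j,h_j)(0)\|+\mu_j\qquad(j\le0).
\end{equation}

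\subsection{The bilinear estimate}
Let $\Pi$ be the Fourier multiplier whose symbol is the indicator function of $\{|\xi_1|>|\xi|^2\}$. This set lies in the unit disc, so $\Pi\D_j=0$ for $j\ge1$. We have $\fd=|\xi|$ on this set and $\fd=|\xi_1|/|\xi|$ outside it. Define
\[
Z^\pm=\Pi(w\pm h),\qquad S=(I-\Pi)h,\qquad r=u-\Pi w,
\]
so that
\begin{equation}\label{dec}
u=\tfrac12(Z^++Z^-)+r,\qquad h=\tfrac12(Z^+-Z^-)+S.
\end{equation}
Put $a_j=n_j+\mu_j$ for $j\le0$, and $a_j=n_j+2^j\|\cR_j\|_{(2)}$ for $j\ge1$. By \eqref{R},
\begin{equation}\label{a}
\sum_{j\in\Z}2^{j/2}a_j\lesssim\cN+\cM .
\end{equation}
By \eqref{uw} and the definition of $n_j$, for all $j$,
\begin{equation}\label{pieces}
\|(Z^\pm_j,S_j,r_j)\|_{(\infty)}+2^j\|Z_j^\pm\|_{(2)}+2^{-j}\|\p_1S_j\|_{(2)}\lesssim a_j,
\end{equation}
and $2^j\|w_j\|_{(2)}\lesssim a_j$ for $j\le0$.

\begin{lem}\label{int}
For $i=1,2$, let $\p_t\rho_i+\p_zq_i=\sigma_i$ on $[0,T]\times\R$, where $\rho_i\in C^1([0,T];L^1)$ is nonnegative and $q_i\in C([0,T];W^{1,1})$. Set $\Lambda_i=\|\rho_i\|_{L^\infty_TL^1}+\|\sigma_i\|_{L^1_TL^1}$. Then
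\[
\Bigl|\int_0^T\!\!\int_\R(\rho_1q_2-q_1\rho_2)\,dz\,dt\Bigr|\le\Lambda_1\Lambda_2 .
\]
\end{lem}

\begin{proof}
Let $I(t)=\iint_{z<z'}\rho_1(t,z)\rho_2(t,z')\,dz\,dz'$, so that $0\le I\le\|\rho_1\|_{L^1}\|\rho_2\|_{L^1}$. The derivative $I'$ differs from $\int(\rho_1q_2-q_1\rho_2)\,dz$ by at most $\|\sigma_1\|_{L^1}\|\rho_2\|_{L^1}+\|\rho_1\|_{L^1}\|\sigma_2\|_{L^1}$. Integrate in time.
\end{proof}

\begin{prop}\label{bil}
Let $(f,g)$ be one of the pairs $(Z^+,Z^-)$, $(Z^\pm,S)$, $(r,Z^\pm)$, $(r,S)$, $(r,r)$. Then
\[
\sum_{l\le0}2^{l/2}\|\D_l(f\otimes g)\|_{(2)}\lesssim(\cN+\cM)^2 .
\]
\end{prop}

\begin{proof}
For the pair $(Z^\pm,S)$, only the blocks $S_k$ with $k\le2$ contribute, because the spectrum of $Z^\pm$ lies in the unit disc. We claim that, for all contributing blocks,
\begin{equation}\label{claim}
\int_0^T\!\!\int_\R\|f_j(t,y_1,\cdot)\|_{L^2(\R)}^2\,\|g_k(t,y_1,\cdot)\|_{L^2(\R)}^2\,dy_1\,dt\lesssim a_j^2a_k^2 .
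\end{equation}
By \eqref{bern} this implies $\|f_j\otimes g_k\|_{(2)}\lesssim2^{\min(j,k)/2}a_ja_k$. Since $\D_l(f_j\otimes g_k)=0$ for $l>\max(j,k)+3$, we then have
\[
\sum_l2^{l/2}\|\D_l(f_j\otimes g_k)\|_{(2)}\lesssim2^{j/2}a_j\,2^{k/2}a_k,
\]
and the proposition follows from \eqref{a}. It remains to prove \eqref{claim}.

\smallskip
\noindent{\bf Case (1)}: $f=r$. By \eqref{pieces} it suffices to show that $\|r_j\|_{L^2_TL^\infty_{y_1}L^2_{y_2}}\lesssim a_j$. For $j\ge1$ we have $r_j=u_j$, and this follows from \eqref{bern}. For $j\le0$, write $r_j=(u-w)_j+(I-\Pi)w_j$. The spectrum of the second term lies in $|\xi_1|\lesssim2^{2j}$. So \eqref{bern} bounds the norm by
\[
C2^{j/2}\|(u-w)_j\|_{(2)}+C2^j\|w_j\|_{(2)}\lesssim a_j .
\]

\noindent{\bf Case (2)}: $(f,g)=(Z^+,Z^-)$. Here $j,k\le0$. By \eqref{low},
\[
(\p_t\mp\p_1)Z^\pm_j=\Pi\D_j\bigl(\D w+\PP\wt F\pm\p_1G\bigr),
\]
and the norm $\|\cdot\|_{(2)}$ of the right-hand side is at most $C2^ja_j$. Hence $\rho=\int|Z_j^\pm|^2dy_2$ satisfies a balance law in $(t,y_1)$ with flux $\mp\rho$, and \eqref{pieces} gives $\Lambda\lesssim a_j^2$. For the densities of $Z^+_j$ and $Z^-_k$ we have $\rho_1q_2-q_1\rho_2=2\rho_1\rho_2$. So Lemma \ref{int} gives \eqref{claim}.

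\smallskip
\noindent{\bf Case (3)}: $(f,g)=(Z^\pm,S)$, with $j\le0$ and $k\le2$. Let $\rho_1$ be the density of $Z_j^\pm$, as in Case (2).

If $k\le0$, then $\p_tS_k=\p_1\gamma$ with $\gamma=(I-\Pi)(w+G)_k$. We take
\[
\rho_2=\int|S_k|^2dy_2,\quad q_2=-2\int S_k\cdot\gamma\,dy_2,\quad\sigma_2=-2\int\p_1S_k\cdot\gamma\,dy_2 .
\]
If $k=1,2$, then $S_k=h_k$. We put $\gamma=u_k-\cR_k$, and take for $\rho_2,q_2,\sigma_2$ the integrals in $y_2$ of the density, flux and source in \eqref{local}.

In both cases $\|\gamma\|_{(2)}\lesssim2^{-k}a_k$. Thus $\Lambda_2\lesssim a_k^2$, by \eqref{pieces} or \eqref{weight}. Since $|u^1|\le\frac14$, we also have $|q_2|\le\frac12\rho_2+C\|\gamma\|_{L^2_{y_2}}^2$. As $\rho_1q_2-q_1\rho_2=\rho_1(q_2\pm\rho_2)$, Lemma \ref{int} yields
\[
\iint\rho_1\rho_2\,dy_1dt\lesssim a_j^2a_k^2+\iint\rho_1\|\gamma\|^2_{L^2_{y_2}}\,dy_1dt .
\]
For $k\le0$, the spectrum of $\gamma$ lies in $|\xi_1|\lesssim2^{2k}$. The last integral is then at most $C\|\rho_1\|_{L^\infty_TL^1}2^{2k}\|\gamma\|_{(2)}^2$. For $k=1,2$ it is at most $\|\rho_1\|_{L^\infty_TL^\infty}\|\gamma\|_{(2)}^2$, and $\|\rho_1\|_{L^\infty_TL^\infty}\lesssim a_j^2$ by \eqref{bern}. In both cases it is $O(a_j^2a_k^2)$, which proves \eqref{claim}.
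\end{proof}

\subsection{Estimate of the source terms}

\begin{prop}\label{M}
We have $\cM\lesssim(\cN+\cM)^2$.
\end{prop}

\begin{proof}
We treat the four terms of $\mu_j$. The last one contributes at most $\|u\otimes h\|_\bE\lesssim\cN^2$. By \eqref{dec},
\[
N=-\tfrac12Z^+\times Z^-+\tfrac12(Z^++Z^-)\times S+r\times h,
\]
so Proposition \ref{bil} controls the second one.

For the third, write $u\otimes h=u\otimes S+u\otimes\Pi h$. Proposition \ref{bil} applies to $u\otimes S$. Since $\|\na\Pi h\|_\bZ\lesssim\cN$, we have $\|\na(u\otimes\Pi h)\|_{\bL^0}\lesssim\cN^2$ by \eqref{prod}. Thus
\begin{equation}\label{uh}
\sum_{j\le0}2^j\|\D_j(u\otimes h)\|_{(2)}\lesssim(\cN+\cM)^2 .
\end{equation}

It remains to bound $\sum_{j\le0}2^{-j/2}\|\wt F_j\|_{(2)}$. We take the terms of \eqref{Ft} in order.
\begin{itemize}
\item In $h\otimes h-u\otimes u-S\otimes S$ the products $Z^\pm\otimes Z^\pm$ cancel, by \eqref{dec}. Proposition \ref{bil} covers all those that remain. Moreover $\|\p_1S\|_{\bL^0}\lesssim\sum2^jn_j\le\cN$, so $\|\p_1(S\otimes S)\|_{\bL^{-1/2}}\lesssim\cN^2$ by \eqref{prod}.
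\item The term $\D(h^1u)$ is controlled by \eqref{uh}.
\item By Leibniz' rule, the cubic term lies in $\bE\cdot\bE\cdot\bZ\subset\bL^{-1/2}$, with norm $O(\cN^3)$.
\item We have $\|(A-I)\na u\|_{\bL^{1/2}}\lesssim\cN^2$.
\item By Lemma \ref{source}, $\dv(ph)=h\cdot\na p$ lies in $\bE\cdot\bL^0\subset\bL^{-1/2}$, with norm $O(\cN^3)$.
\end{itemize}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Sum the inequalities of Proposition \ref{high} over $j\ge1$, using Lemma \ref{source} and \eqref{R}. Add \eqref{lowest}, multiplied by $2^{j/2}$ and summed over $j\le0$. With Proposition \ref{M} we find that
\[
\cN+\cM\le C\cN_0+C(\cN+\cM)^2
\]
as long as $\cN$ is small. The quantity $\cN+\cM$ is a continuous function of $T$, and it is $O(\cN_0)$ at $T=0$. A continuity argument gives $\cN\lesssim\cN_0$.

Next multiply the inequality of Proposition \ref{high} by $2^{j(s-1)}$ and take the $\ell^2$ norm. This gives $\cN_s\lesssim\cN+\|(u,h)(0)\|_{\dH^s}+\cN\cN_s$, and the last term can be absorbed.
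\end{proof}

\section{The proof of Theorem \ref{th1} and Corollary \ref{cor}}\label{s6}

We return to Eulerian coordinates. By \cite[Proposition 6.1]{LXZ}, data in $H^\infty$ generate a unique smooth solution of \eqref{P}, and $T^*<\infty$ implies
\begin{equation}\label{blow}
\int_0^{T^*}\bigl(\|\na u\|_{L^\infty}+\|b\|_{L^\infty}^2\bigr)dt=\infty .
\end{equation}
For smooth solutions $\|(u,b)(t)\|$ is nonincreasing.

\begin{prop}\label{p61}
Let $u_0,b_0\in H^\infty$ and $\e'=\|(u_0,b_0)\|_\cY$. If $\e'$ is small, then $T^*=\infty$ and
\[
\|(u,b)\|_{\wt L^\infty(\R^+;\cY)}+\|\na u\|_{\wt L^2(\R^+;\cY)}+\|(u,b)\|_{L^4(\R^+;L^\infty)}\lesssim\e'.
\]
If $\e'$ is small in terms of $s>1$, then $\sup_t\|(u,b)(t)\|_{H^s}\lesssim\|(u_0,b_0)\|_{H^s}$.
\end{prop}

\begin{proof}
Let $T<T^*$ be such that $\|b\|_{\wt L^\infty_T(\cY)}\le\eta$, where $\eta$ is a small absolute constant. By \eqref{jac} and Lemma \ref{comp} (i), $\cN_0\lesssim(1+\cN_0)\e'$. Hence $\cN\lesssim\cN_0\lesssim\e'$ by Theorem \ref{T}.

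The Eulerian $b$ and $\na u$ are the compositions of $h/v$ and $v^{-1}M\na u$ with $\Phi$. So \eqref{basic} and Lemma \ref{comp} (i) bound the first two norms on $[0,T]$ by $C\e'$. By continuity this holds for all $T<T^*$, and \eqref{blow} gives $T^*=\infty$.

In the variables $y$, we have $\|f_j\|_{L^\infty}^2\lesssim2^j\|f_j\|\,\|\p_1f_j\|$. Together with \eqref{d}, this gives $\|(u_j,h_j)\|_{L^4_TL^\infty}\lesssim\max(2^{j/2},2^j)n_j$. Summing in $j$ bounds the third norm.

Finally, by \eqref{jac} and Lemma \ref{comp} (ii), at each time the $\dH^s$ norms of $(u,b)$ in $x$ and of $(u,h)$ in $y$ are comparable; the terms with a factor $\e'$ are absorbed. The last assertion thus follows from the bound for $\cN_s$ and the energy inequality.
\end{proof}

A short initial layer takes care of rough velocities.

\begin{lem}\label{layer}
There is an absolute $T_0\in(0,1)$ such that, for $u_0,b_0\in H^\infty$ with $\e$ small, we have $T^*>T_0$ and
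\[
\|u\|_{\wt L^\infty_{T_0}(\cX)}+\|u\|_{\wt L^2_{T_0}(\cY)}+\|\na u\|_{L^1_{T_0}(\cY)}+\|b\|_{\wt L^\infty_{T_0}(\cY)}\lesssim\e .
\]
If $T_0$ and $\e$ are small in terms of $s>1$, then also
\[
\|u\|_{L^\infty_{T_0}(H^{s-1})}+\|u\|_{L^2_{T_0}(H^s)}+\|b\|_{L^\infty_{T_0}(H^s)}\lesssim\|u_0\|_{H^{s-1}}+\|b_0\|_{H^s}.
\]
\end{lem}

\begin{proof}
Let $T<\min(1,T^*)$ be such that $|b|\le1$ on $[0,T]$. Put
\begin{equation}\label{U}
U_j=\|u_j\|_{(\infty)}+2^{2j}\|u_j\|_{(1)},\qquad W_j=\|b_j\|_{(\infty)}.
\end{equation}
The heat equation for $u_j$, together with \eqref{para}, gives
\[
U_j\lesssim\|\D_ju_0\|+2^j\sum_{k\ge j-3}\bigl(TW_k+\|u\|_{L^2_TL^\infty}\|u_k\|_{(2)}\bigr).
\]
The block $b_j$ is transported by $u_{<j-4}$. Estimating the commutator as in Lemma \ref{comm}, and $b\cdot\na u$ by \eqref{para}, we get
\[
W_j\lesssim\|\D_jb_0\|+\sum_{k\ge j-4}\bigl(\|\na u\|_{L^1_TL^\infty}W_k+2^k\|u_k\|_{(1)}\bigr).
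\]
Let $U=\sum\min(2^{j/2},1)U_j$ and $W=\|b\|_{\wt L^\infty_T(\cY)}$. For $q=1,2$ we have $\|u_k\|_{(q)}\le\min(1,2^{-2k/q})U_k$. Hence $\|u\|_{\wt L^2_T(\cY)}+\|\na u\|_{L^1_T(\cY)}\lesssim U$, and summation gives
\[
U\lesssim\e+TW+U^2,\qquad W\lesssim\e+UW+U .
\]
For $T\le T_0$ small, a continuity argument gives $U+W\lesssim\e$. Then $T^*>T_0$ by \eqref{blow}.

Similarly, the $\ell^2(\Z)$ norms $U^{(s)}$ of $(2^{j(s-1)}U_j)$ and $W^{(s)}$ of $(2^{js}W_j)$ satisfy
\[
U^{(s)}\lesssim\|u_0\|_{\dH^{s-1}}+TW^{(s)}+UU^{(s)},\qquad W^{(s)}\lesssim\|b_0\|_{\dH^s}+UW^{(s)}+U^{(s)}.
\]
With the energy inequality, this gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\it Smooth data.} By Lemma \ref{layer} there is $t_0\in(0,T_0)$ with $\|(u,b)(t_0)\|_\cY\lesssim\e$. Applying Proposition \ref{p61} from time $t_0$ gives a global solution and the bound in (i). This bound holds with Chemin--Lerner norms, and it includes $\|u\|_{\wt L^\infty(1,\infty;\cY)}$ and $\|u\|_{\wt L^2(0,1;\cY)}$. Statement (ii) is contained in Proposition \ref{p61}. For (iii), use Chebyshev's inequality to choose $t_0$ so that also $\|u(t_0)\|_{H^s}\lesssim\|u_0\|_{H^{s-1}}+\|b_0\|_{H^s}$.

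\smallskip
{\it Existence.} Let $(u^n,b^n)$ be the solution with data $\sum_{|j|\le n}\D_j(u_0,b_0)$. These solutions are bounded in $L^\infty(\R^+;L^2+L^4)$. By the equations, each dyadic block is Lipschitz in time with values in $L^2$, uniformly in $n$. The sum of the blocks with $j\le-J$ is $O(2^{-J/2})$ in $L^\infty$. The sum of those with $j\ge J$ is $O(2^{-J})$ in $L^2_{\rm loc}([0,\infty);L^2)$. By Ascoli's theorem, a subsequence converges in $L^2_{\rm loc}([0,\infty)\times\R^2)$, and the limit solves \eqref{P}.

All the bounds pass to the limit by Fatou's lemma. The continuity of the blocks and the $\wt L^\infty$ bounds give \eqref{class}. Each block is Lipschitz in time with values in $L^\infty$ and lies in $L^4(1,\infty;L^\infty)$, so it tends to zero in $L^\infty$. The bound in $\wt L^\infty(1,\infty;\cY)$ and dominated convergence then give $\|(u,b)(t)\|_{L^\infty}\to0$.

\smallskip
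{\it Uniqueness.} Any solution in the class \eqref{class} has $u\in L^2_{\rm loc}(\dB^1)$, by interpolation. The equations then show that $\p_t(u,b)\in L^1_{\rm loc}(L^2)$. So the difference $(\delta u,\delta b)$ between such a solution and $(u,b)$ belongs to $W^{1,1}_{\rm loc}(L^2)\cap L^2_{\rm loc}(H^1)$. Its $L^2$ norm $E$ satisfies
\[
\frac12\frac d{dt}E^2+\|\na\delta u\|^2\lesssim\|\na u\|_{L^\infty}E^2+\|\na b\|\,\|\delta u\|_{L^\infty}E .
\]
For every integer $m\ge1$,
\[
\|\delta u\|_{L^\infty}\lesssim\|\delta u\|+\sqrt m\,\|\na\delta u\|+2^{-m}\|\na\delta u\|_{L^\infty}.
\]
Since $\|\na b\|$ is bounded, we obtain $E'\le C(\|\na u\|_{L^\infty}+m)E+C2^{-m}\|\na\delta u\|_{L^\infty}$. Thus $E(t)\le C'2^{-m}e^{Cmt}$ on bounded intervals, with $C'$ independent of $m$. Letting $m\to\infty$ gives $E=0$ for $t<(\log2)/C$, and we iterate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
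Up to absolute constants, \eqref{scale} multiplies the $\dB^s$ norm by $\beta^{-s}\nu^{s-1}$. So \eqref{cond} implies that the rescaled data satisfy $\e\lesssim c$. Given $u_0\in\cX$, take $u_0''=\sum_{j\ge J}\D_ju_0$ with $J$ so large that the first term of \eqref{cond} is below $c/2$. Then $u_0'\in\dB^{1/2}$, and the other two terms tend to zero as $\beta\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{th2}}\label{s7}

We compare exact and approximate solutions of \eqref{MHD}, with general $\nu$ and with $B=\beta e_1+b$. Let $(u,b)$ be a smooth solution. Let $(\bar u,\bar b)$ be smooth and divergence free, have the same data, and solve both equations up to gradients and an error $\mathcal E$. The energy estimate for the difference gives
\begin{equation}\label{stab}
\|(u-\bar u,b-\bar b)\|_{(\infty)}\lesssim\|\mathcal E\|_{(1)}\exp\bigl(C\|\na(\bar u,\bar b)\|_{L^1_TL^\infty}\bigr),
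\end{equation}
uniformly in $\nu$ and $\beta$. We may assume below that the exact solutions are global, since otherwise the first alternative holds. It suffices to treat small $\delta$ and to find data of size $C\delta$.

\subsection{Proof of (i)}
{\it Step 1. A large deformation.} Let $\psi\in\mathcal S(\R^2)$ be odd in each variable, with $\|\na\psi\|=\delta$. Let $\bar u$ be the global smooth Navier--Stokes solution with viscosity $1$ and data $\na^\perp\psi$, and let $X_t$ be its flow. By symmetry,
\[
X_1(0)=0,\qquad\na X_1(0)={\rm diag}(e^\gamma,e^{-\gamma}),\qquad\gamma=\int_0^1\p_1\bar u^1(t,0)\,dt .
\]
Define $U_j$ by \eqref{U} with $\bar u$ in place of $u$. For $k\le j$ we have $\|\bar u_j\otimes\bar u_k\|_{(1)}\lesssim2^{k-2j}U_jU_k$. Hence
\[
\|\bar u\otimes\bar u\|_{L^1_T(\dB^1)}\lesssim\sum_{k\le j}2^{k-j}U_jU_k\lesssim\|(U_j)\|_{\ell^2}^2 .
\]
Duhamel's formula gives $\|(U_j)\|_{\ell^2}\lesssim\delta+\|(U_j)\|_{\ell^2}^2$, so $\|(U_j)\|_{\ell^2}\lesssim\delta$ by continuity. It then gives $\|\na(\bar u-e^{t\D}\na^\perp\psi)\|_{L^1_TL^\infty}\lesssim\delta^2$. Therefore
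\[
\gamma=-\frac1{4\pi^2}\int\frac{\xi_1\xi_2}{|\xi|^2}\bigl(1-e^{-|\xi|^2}\bigr)\hat\psi(\xi)\,d\xi+O(\delta^2).
\]
The function $\xi_1\xi_2|\xi|^{-3}$ is odd in each variable and is not square integrable at infinity. So we can choose $\psi$ to make $\gamma$ as large as we wish.

\smallskip
{\it Step 2. A passive field.} Fix $g\in C_c^\infty(\R^2)$ with $\|\na^2g\|=\delta$. Choose $\psi$ so that $e^{2\gamma}\|\p_2^2g\|>2/\delta$. Put
\[
\bar b(t)=\na^\perp\Bigl[\bigl(x_2\pm\mu^{-1}g(\mu x)\bigr)\circ X_t^{-1}\Bigr]-e_1 .
\]
Then $(\bar u,\bar b)$ solves the second equation of \eqref{P}, and $\|\bar b(0)\|_{\dH^1}=\delta$. A change of variables shows that $\|\p_2^2(\mu^{-1}g(\mu X_1^{-1}))\|\to e^{2\gamma}\|\p_2^2g\|$ as $\mu\to\infty$. So for a large $\mu$ and one of the two signs, $\|\bar b(1)\|_{\dH^1}>1/\delta$.

\smallskip
{\it Step 3.} Take $\nu=1$ and let $\beta\to0$. The pair $(\bar u,\beta\bar b)$ is an approximate solution on $[0,1]$ with $\|\mathcal E\|_{(1)}=O(\beta^2)$. By \eqref{stab}, the exact solution satisfies $\beta^{-1}b(1)\to\bar b(1)$ in $L^2$. Hence $\|\beta^{-1}b(1)\|_{\dH^1}>1/\delta$ for small $\beta$. After the rescaling \eqref{scale}, we have a solution of \eqref{P} with
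\[
\|u_0\|=\|b_0\|_{\dH^1}=\delta,\qquad\|b_0\|=O(\beta),\qquad\|b(\beta^2)\|_{\dH^1}>1/\delta .
\]
This proves (i).\qed

\subsection{Proof of (ii)}
We take $\beta=1$ and $\nu$ small. The variables $z^\pm=u\pm b$ solve
\begin{equation}\label{els}
(\p_t\mp\p_1)z^\pm+z^\mp\cdot\na z^\pm+\na p=\nu\D u .
\end{equation}
We shall choose, in this order, a large time $\tau_0$, a large frequency $\lambda$ and a small amplitude $a$.

\smallskip
{\it Step 1. The profile.} Fix real functions $\alpha,\zeta\in C_c^\infty(-1,1)$ of unit $L^2$ norm. Fix $\Gamma\in C_c^\infty(\R)$ such that $V=\Gamma'$ equals $x_2$ on $[-1,1]$. Set $\na_\lambda=(i\lambda,\p_2)$ and $\na_\lambda^\perp=(\p_2,-i\lambda)$. Every element of $H^\infty(\R;\mathbb C^2)$ is an orthogonal sum $\na^\perp_\lambda\chi+\na_\lambda\pi$ with $\chi,\pi\in H^\infty(\R)$. Let $\PP_\lambda$ be the projection on the first summand. Let $W=\na_\lambda^\perp\psi$ solve
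\[
\p_\tau W+i\lambda\PP_\lambda(VW)=0,\qquad W(0)=\na_\lambda^\perp\bigl(\alpha/(i\lambda)\bigr).
\]
The generator is bounded on each $H^m(\R)$, and the flow is unitary in $L^2$ on the range of $\PP_\lambda$. With $\omega(\tau)=-(\tau,1)/\sqrt{1+\tau^2}$, consider
\[
\wt W=\na_\lambda^\perp\Bigl(\frac{\alpha\,e^{-i\lambda\tau x_2}}{i\lambda\sqrt{1+\tau^2}}\Bigr)=\bigl(\alpha\,\omega(\tau)+O(\lambda^{-1})\bigr)e^{-i\lambda\tau x_2}.
\]
Then $(\p_\tau+i\lambda V)\wt W=(\alpha\,\omega'+O(\lambda^{-1}))e^{-i\lambda\tau x_2}$ in $L^2$. The vector $\omega'$ is parallel to $(1,-\tau)$, and
\[
(1,-\tau)\,\alpha e^{-i\lambda\tau x_2}=(i\lambda)^{-1}\na_\lambda(\alpha e^{-i\lambda\tau x_2})+O(\lambda^{-1}).
\]
So $\wt W$ solves the equation of $W$ up to $O(\lambda^{-1})$, and $\|W-\wt W\|_{L^2}\le C(\tau_0)/\lambda$ on $[0,\tau_0]$. For large $\lambda$ we conclude that
\begin{equation}\label{mix}
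\bigl\|{\bf 1}_{\{|D_2|\ge\lambda\tau_0/2\}}W(\tau_0)\bigr\|_{L^2(\R)}\ge\tfrac12 .
\end{equation}

{\it Step 2. The approximate solution.} For a profile $f(\tau,x_2)$, write
\[
\langle f\rangle=\zeta\bigl(a(x_1+t)\bigr)\,{\rm Re}\bigl(e^{i\lambda(x_1+t)}f(at,x_2)\bigr).
\]
Choose $\zeta_0\in C_c^\infty(\R)$ equal to $1$ on $[-2\tau_0-1,1]$. Define $\chi$ by $2i\lambda\na_\lambda^\perp\chi=-\PP_\lambda(W^2V'e_1)$. For $0\le t\le T=\tau_0/a$, set
\[
\bar z^+=a\na^\perp\langle\psi\rangle,\qquad
\bar z^-=a\na^\perp\bigl(\zeta_0(a(x_1-t))\Gamma(x_2)\bigr)+a^2\na^\perp\langle\chi\rangle .
\]
The first term of $\bar z^-$ is annihilated by $\p_t+\p_1$, and it equals $aVe_1$ on the support of $\zeta(a(x_1+t))$. Therefore
\begin{align*}
(\p_t-\p_1)\bar z^++\bar z^-\cdot\na\bar z^+&=a^2\langle\p_\tau W+i\lambda VW\rangle+O(a^3),\\
(\p_t+\p_1)\bar z^-+\bar z^+\cdot\na\bar z^-&=a^2\langle2i\lambda\na_\lambda^\perp\chi+W^2V'e_1\rangle+O(a^3).
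\end{align*}
Here $O(a^3)$ is meant in $L^\infty_{x_1}L^2_{x_2}$, with constants depending on $\tau_0$ and $\lambda$. By construction each bracket has the form $\langle\na_\lambda\pi\rangle=\na\langle\pi\rangle+O(a)$. So the right-hand sides are gradients up to $O(a^3)$.

All these functions are supported in a strip $|x_1|\le L/a$, where $L=L(\tau_0)$. Replace $\bar z^\pm$ by the sum of $n$ translates in $x_1$ with disjoint strips, and let $\Lambda=\sqrt{na}$. Counting $\nu\D\bar u$ as part of the error in \eqref{els}, we have, uniformly in $n$,
\[
\|\na\bar z^\pm\|_{L^1_TL^\infty}\le C(\tau_0,\lambda),\qquad\|\mathcal E\|_{(1)}\le C(\tau_0,\lambda)(a+\nu/a)\Lambda .
\]

{\it Step 3. Conclusion.} Since $\sigma>\frac12$, there is $\theta>1$ with $2\theta(1-\sigma)<1$. Take $\nu=a^\theta$. By \eqref{stab}, the exact solution with data $\bar z^\pm(0)$ satisfies $\|z^+-\bar z^+\|_{(\infty)}=o(\Lambda)$ as $a\to0$. The cutoff in \eqref{mix} acts only in $x_2$, so it preserves the disjointness of the strips. Averaging the oscillation in $x_1$, we obtain for small $a$
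\[
\|z^+(T)\|_{\dH^\sigma}\ge c_1(\lambda\tau_0)^\sigma\Lambda,
\]
with $c_1>0$ absolute. For small $a$ we also have $\|\bar z^+(0)\|+\lambda^{-2}\|\bar z^+(0)\|_{\dH^2}\lesssim\Lambda$ with an absolute constant, and $\|\bar z^-(0)\|_{H^2}\le C(\tau_0)\Lambda$. If $\lambda$ is large in terms of $\tau_0$, interpolation gives
\[
\|z^\pm(0)\|_{\dB^\sigma}\le C_1\lambda^\sigma\Lambda,\qquad\|z^\pm(0)\|_{\dB^1}\le C_1\lambda\Lambda,
\]
with $C_1$ absolute.

Since $\nu^{2-2\sigma}/a\to\infty$ as $a\to0$, we can choose the integer $n$ so that $\delta\le\nu^{\sigma-1}\lambda^\sigma\Lambda\le2\delta$. Then $\lambda\Lambda\le2\delta(\nu\lambda)^{1-\sigma}\le2\delta$ for small $a$. The rescaling \eqref{scale} multiplies the norms of order $\sigma$ by $\nu^{\sigma-1}$ and preserves those of order $1$. It thus gives a solution of \eqref{P} whose data have size at most $C\delta$ in $\dB^\sigma\cap\dB^1$, and whose $\dH^\sigma$ norm reaches $c\,\delta\tau_0^\sigma$. Here $c$ and $C$ are absolute. Choosing $\tau_0$ large proves (ii).\qed

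\appendix
\section{Estimates for the composition with a bi-Lipschitz map}\label{app}

\begin{lem}\label{comp}
Let $\Psi_t$ be smooth diffeomorphisms of $\R^2$ such that $\Psi_t$ and $\Psi_t^{-1}$ are $2$-Lipschitz, and put $J=\na\Psi-I$.
\begin{enumerate}
\item[(i)] For $1\le q\le\infty$, $\ \|f\circ\Psi\|_{\wt L^q_T(\cY)}\lesssim\bigl(1+\|J\|_{L^\infty_T(\dB^1)}\bigr)\|f\|_{\wt L^q_T(\cY)}$.
\item[(ii)] If $s>1$ and $\|J\|_{\dH^1}\lesssim1$, then $\|f\circ\Psi\|_{\dH^s}\lesssim\|f\|_{\dH^s}+\|f\|_{\dH^1}\|J\|_{\dH^s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Composition with $\Psi$ is bounded on $L^2$ and on $\dH^1$, hence on $\dH^\tau$ for $0\le\tau\le1$. We have $\na(f\circ\Psi)=(I+J)^T(\na f)\circ\Psi$, and the elements of $\dB^1$ are multipliers of $\dH^{1/2}$. So composition is also bounded on $\dH^{3/2}$, with norm at most $C(1+\|J\|_{\dB^1})$. It follows that
\[
\|\D_j(f_k\circ\Psi)\|\lesssim(1+\|J\|_{\dB^1})\min\bigl(1,2^{3(k-j)/2}\bigr)\|f_k\| .
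\]
Take the $L^q$ norm in time and sum to obtain (i).

For (ii), \eqref{para} and $\|g_{<k}\|_{L^\infty}\lesssim2^k\|g\|$ give
\[
\|f\circ\Psi\|_{\dH^s}\lesssim\|(\na f)\circ\Psi\|_{\dH^{s-1}}+\|J\|_{\dH^s}\|f\|_{\dH^1}.
\]
This settles the case $s\le2$. For $s>2$, by induction, the first term on the right is at most $C\|f\|_{\dH^s}+C\|f\|_{\dH^2}\|J\|_{\dH^{s-1}}$. With $\theta=1/(s-1)$, interpolation gives
\[
\|f\|_{\dH^2}\|J\|_{\dH^{s-1}}\le\bigl(\|f\|_{\dH^s}\|J\|_{\dH^1}\bigr)^\theta\bigl(\|f\|_{\dH^1}\|J\|_{\dH^s}\bigr)^{1-\theta},
\]
and (ii) follows.
\end{proof}

\end{document}
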